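# Gamma positivity for generalized permutohedra with a root polytope summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the $h^*$-polynomial of an arbitrary lattice generalized permutohedron, and thus of any matroid base polytope, in terms of Eulerian symmetric functions. We deduce that adding the type A root polytope to any lattice generalized permutohedron produces a bi-$\gamma$-positive $h^*$-polynomial. This gives a strong form of the unimodality predicted by De Loera, Haws, and Köppe, up to one Minkowski summand that does not depend on the matroid. Their conjecture itself remains open.

## 1. Introduction

### 1.1. Overview

Let $P\subseteq\mathbb R^n$ be a lattice polytope with Ehrhart polynomial $\operatorname{ehr}_P(t)=|tP\cap\mathbb Z^n|$. Its *$h^*$-polynomial* is defined by
$$\sum_{t\ge0}\operatorname{ehr}_P(t)\,x^t=\frac{h^*_P(x)}{(1-x)^{\dim P+1}}.$$
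By a theorem of Stanley, its coefficients $h_i^*$ are nonnegative integers. Their shape is much harder to control. Ferroni [15] recently showed that they need not be unimodal, even when $P$ is smooth and has a regular unimodular flag triangulation.

De Loera, Haws, and Köppe [12] made two conjectures about matroid base polytopes. One asserted Ehrhart positivity. It is false in general [14], but it holds for lattice path matroids by Ferroni, Morales, and Panova [16], and for all polypositroids by Li and Shao [23]. The other is still open.

**Conjecture 1.1** ([12]). *The $h^*$-polynomial of a matroid base polytope is unimodal.*

It is known in rank two by Fu [17] and for uniform matroids by Adiprasito and Zhang [2]. Fu also showed that these polynomials need not be real-rooted. Both proofs start from explicit formulas for the family in question.

This paper gives a formula that holds for every lattice generalized permutohedron. Only one factor in it carries signs, and a fixed Minkowski summand absorbs that factor. Throughout, $n\ge2$, $d=n-1$, and
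$$\Delta=\operatorname{conv}(e_1,\dots,e_n),\qquad \nabla=-\Delta .$$
Thus $\Delta+\nabla$ is the root polytope $\operatorname{conv}(e_i-e_j:i\neq j)$.

**Theorem 1.2.** *Let $P\subseteq\mathbb R^n$ be a lattice generalized permutohedron of any dimension, and let $Q=P+\Delta+\nabla$. There are nonnegative integers $a_j,b_j$ such that*
$$h^*_Q(x)=\sum_{2j\le d}a_j\,x^j(1+x)^{d-2j}\;+\;x\sum_{2j\le d-1}b_j\,x^j(1+x)^{d-1-2j}. \tag{1.1}$$
*In particular, $h_0^*\le h_d^*\le h_1^*\le h_{d-1}^*\le\cdots$.*

A polynomial of the form (1.1) is called *bi-$\gamma$-positive*. The theorem applies to $\mathscr P(\mathsf M)+u\Delta+v\nabla$ for every matroid $\mathsf M$, realizable or not, and all integers $u,v\ge1$. These are the polytopes whose lattice points encode the Tutte polynomial, by Cameron and Fink [10]. Conjecture 1.1 concerns $u=v=0$, and we do not settle that case.

The interior lattice points of $tQ$ are the lattice points of $P+(t-1)Q$, so the Ehrhart ring of $Q$ is level. Unimodality of $h_Q^*$ alone can therefore also be deduced from the Lefschetz theorems of Adiprasito, Papadakis, and Petrotou [1]. The new assertion is $\gamma$-positivity, which does not follow from a Lefschetz property. Related results for zonotopes appear in [3, 7].

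The first sum in (1.1) is the $h$-polynomial of any unimodular triangulation of the sphere $\partial Q$ (see [6, 26]). The inequalities $a_j\ge0$ are thus those that Gal [20] conjectured for flag spheres. Our proof uses no triangulation, and some of the polytopes $Q$ have no regular unimodular flag triangulation (Remark 4.4).

The proof has three ingredients. The first is a fractional linear substitution in Brion's formula, which yields Theorem 3.2. It is a one-parameter deformation of the Hirzebruch–Riemann–Roch type formula of Berget, Eur, Spink, and Tseng [4]. The other two are an identity of Gessel and the recent Schur positivity theorem of Larson and Stapledon [22].

## 2. Background

### 2.1. Generalized permutohedra

A *lattice generalized permutohedron* is a polytope
$$P=\Big\{p\in\mathbb R^n:\ \sum_{i=1}^np_i=f([n]),\quad \sum_{i\in S}p_i\le f(S)\ \text{ for all }S\subseteq[n]\Big\},$$
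where $f:2^{[n]}\to\mathbb Z$ is submodular and $f(\varnothing)=0$. Minkowski sums correspond to sums of functions. The rank function of a matroid $\mathsf M$ gives its base polytope $\mathscr P(\mathsf M)$.

A permutation $w=w_1\cdots w_n\in\mathfrak S_n$ determines a vertex $v^w=v^w(P)$ by
$$v^w_{w_i}=f(\{w_1,\dots,w_i\})-f(\{w_1,\dots,w_{i-1}\}).$$
Exchanging $w_i$ and $w_{i+1}$ changes $v^w$ by an integer multiple of $e_{w_i}-e_{w_{i+1}}$. Brion's formula [8], applied on the braid fan, states that
$$\sum_{p\in P\cap\mathbb Z^n}Y^p=\sum_{w\in\mathfrak S_n}\frac{Y^{v^w}}{\prod_{i=1}^{d}(1-Y_{w_{i+1}}/Y_{w_i})}. \tag{2.1}$$
This holds whatever the dimension of $P$.

### 2.2. The permutohedral variety

Let $X_n$ be the smooth projective toric variety of the braid fan, and let $A$ be its Chow ring. We use the following standard description; see [9] and [4, Section 2].

Call a tuple $(\xi_w)_{w\in\mathfrak S_n}$ of power series in $z_1,\dots,z_n$ *compatible* if $\xi_w-\xi_{w'}$ is divisible by $z_{w_i}-z_{w_{i+1}}$ whenever $w'$ arises from $w$ by exchanging $w_i$ and $w_{i+1}$. In each degree, such a tuple is a piecewise polynomial function on the chambers $z_{w_1}\ge\cdots\ge z_{w_n}$.

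A compatible tuple determines a class $\xi\in A$. This assignment is a ring homomorphism, and it sends the constant tuples $z_i$ to zero. Moreover,
$$\sum_{w\in\mathfrak S_n}\frac{\xi_w}{\prod_{i=1}^d(z_{w_i}-z_{w_{i+1}})}\quad\text{is a power series with constant term }\int\xi, \tag{2.2}$$
where $\int:A\to\mathbb Z$ is the degree map.

**Definition 2.1.** For a lattice generalized permutohedron $P$, let
$$H_P(s)=\sum_{m\ge0}c_m(P)\,s^m\in A[s]$$
be the class of the compatible tuple $\prod_{i=1}^n(1-sz_i)^{-v^w_i}$.

The class $c_m(P)$ has degree $m$. We have $H_{P+P'}=H_PH_{P'}$, and $H_P$ is unchanged by lattice translations. Let $\sigma$ and $\tau$ be the classes of the tuples $z_{w_1}$ and $-z_{w_n}$. Since $v^w(\Delta)=e_{w_1}$ and $v^w(\nabla)=-e_{w_n}$,
$$H_\Delta(s)=\frac1{1-s\sigma},\qquad H_\nabla(s)=1+s\tau. \tag{2.3}$$

Let $\Lambda$ be the ring of symmetric functions, with complete homogeneous generators $h_m$ and Schur basis $s_\lambda$. Define a ring homomorphism
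$$\varphi_P:\Lambda\to A,\qquad \varphi_P(h_m)=c_m(P).$$
For a matroid, $\varphi_{\mathscr P(\mathsf M)}(s_\lambda)$ is the class of $s_\lambda(z_i:i\in B_w)$, where $B_w$ is the greedy basis. This is the Schur class of the dual tautological subbundle of [4]. The following theorem was conjectured by Berget and Fink [5].

**Theorem 2.2** (Larson–Stapledon [22, Corollary 1.10]). *For every matroid $\mathsf M$ on $[n]$ and every partition $\lambda$ of $n-1$, one has $\int\varphi_{\mathscr P(\mathsf M)}(s_\lambda)\ge0$.*

### 2.3. Eulerian symmetric functions

Put $H(s)=\sum_{m\ge0}h_ms^m$ and $[m]_x=1+x+\cdots+x^{m-1}$. Consider the series
$$R=\frac{H(1)-H(x)}{H(x)-xH(1)}=\frac{\sum_{m\ge1}[m]_x\,h_m}{1-\sum_{m\ge2}x[m-1]_x\,h_m}. \tag{2.4}$$
The second expression follows from the first by dividing numerator and denominator by $1-x$. The coefficients of $R$ are the Eulerian quasisymmetric functions of Shareshian and Wachs [25].

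Let $G_{m,j}$ be the generating function of words $u_1\cdots u_m$ in the positive integers that have $j$ descents, no two consecutive descents, and no descent in position $m-1$. The words with a prescribed descent set generate a ribbon Schur function, so $G_{m,j}$ is Schur positive.

**Theorem 2.3** (Gessel; see [25, Section 7]). *One has*
$$R=\sum_{m\ge1}\ \sum_{2j\le m-1}G_{m,j}\,x^j(1+x)^{m-1-2j}.$$

We write $R_P=\varphi_P(R)\in A[x]$.

## 3. The $h^*$-polynomial of a generalized permutohedron

### 3.1. A substitution in Brion's formula

Passing from an Ehrhart polynomial to its $h^*$-polynomial involves the alternating factor $(1-x)^{d+1}$. The next lemma absorbs $d$ of these factors $1-x$ into the denominators of (2.1).

**Lemma 3.1.** *For every lattice generalized permutohedron $P\subseteq\mathbb R^n$ and every integer $t\ge0$,*
$$(1-x)^d\operatorname{ehr}_P(t)=\int\frac{1}{(1-\sigma)(1+x\tau)}\left(\frac{H_P(1)}{H_P(x)}\right)^t.$$

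*Proof.* Apply (2.1) to $tP$ and substitute
$$Y_i=\frac{1-xz_i}{1-z_i}.$$
The left side becomes a power series in $z$ with constant term $\operatorname{ehr}_P(t)$. The numerators $Y^{tv^w}$ form a compatible tuple representing $(H_P(1)/H_P(x))^t$. For the denominators we have
$$1-\frac{Y_j}{Y_i}=\frac{(1-x)(z_i-z_j)}{(1-xz_i)(1-z_j)}.$$
Multiply this over the consecutive pairs of $w$. Every letter except $w_n$ occurs once as $i$, and every letter except $w_1$ occurs once as $j$. Hence
$$\prod_{i=1}^d\frac{1}{1-Y_{w_{i+1}}/Y_{w_i}}=\frac{\prod_{i=1}^n(1-z_i)(1-xz_i)}{(1-x)^d\,(1-z_{w_1})(1-xz_{w_n})\prod_{i=1}^d(z_{w_i}-z_{w_{i+1}})}.$$
The numerator is independent of $w$ and has constant term $1$. The factors $1-z_{w_1}$ and $1-xz_{w_n}$ represent $1-\sigma$ and $1+x\tau$. Taking constant terms by (2.2) proves the lemma. ∎

**Theorem 3.2.** *For every lattice generalized permutohedron $P\subseteq\mathbb R^n$,*
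$$(1-x)^{d-\dim P}\,h_P^*(x)=\int\frac{1+xR_P}{(1-\sigma)(1+x\tau)}. \tag{3.1}$$
*In particular, if $P$ is the base polytope of a connected matroid, the right side equals $h^*_P(x)$.*

*Proof.* Put $W_P=H_P(1)/H_P(x)\in A[x]$. Multiply Lemma 3.1 by $(1-x)x^t$ and sum over $t\ge0$ in $A[[x]]$. This gives
$$(1-x)^{d-\dim P}h_P^*(x)=\int\frac{1-x}{(1-\sigma)(1+x\tau)(1-xW_P)}. \tag{3.2}$$
By (2.4), $R_P=(W_P-1)/(1-xW_P)$. Therefore
$$1+xR_P=\frac{1-x}{1-xW_P},\qquad W_P=\frac{1+R_P}{1+xR_P}. \tag{3.3}$$
The first identity turns (3.2) into (3.1). ∎

When we add the root polytope, the alternating factor $(1+x\tau)^{-1}$ disappears.

**Proposition 3.3.** *Let $Q=P+\Delta+\nabla$, and put*
$$D_P=(1+x)\sigma+x\sigma\tau+x(\sigma+\tau)R_P.$$
*Then*
$$h_Q^*(x)=\int\frac{1}{1-D_P}\;+\;x\int\frac{R_P}{1-D_P}. \tag{3.4}$$

*Proof.* The polytope $Q$ has dimension $d$. By (2.3) and (3.3),
$$W_Q=\frac{1+R_P}{1+xR_P}\cdot\frac{(1-x\sigma)(1+\tau)}{(1-\sigma)(1+x\tau)}.$$
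The integrand of (3.2) for $Q$ is therefore $(1-x)(1+xR_P)/E$, where
$$E=(1+xR_P)(1-\sigma)(1+x\tau)-x(1+R_P)(1-x\sigma)(1+\tau).$$
The terms of $E$ without $R_P$ add up to
$$(1-\sigma)(1+x\tau)-x(1-x\sigma)(1+\tau)=(1-x)\big(1-(1+x)\sigma-x\sigma\tau\big).$$
The coefficient of $R_P$ is
$$x\big((1-\sigma)(1+x\tau)-(1-x\sigma)(1+\tau)\big)=-x(1-x)(\sigma+\tau).$$
Thus $E=(1-x)(1-D_P)$, which gives (3.4). ∎

### 3.2. Nonnegative classes

Call a homogeneous class $\xi\in A$ *nonnegative* if $\int_V\xi\ge0$ for every torus orbit closure $V\subseteq X_n$. Equivalently, its Minkowski weight is nonnegative. We need two standard facts.

1. Products of nonnegative classes are nonnegative. This follows from the fan displacement rule of Fulton and Sturmfels [19], whose structure constants are nonnegative.
2. Pullbacks of nonnegative classes along morphisms of smooth projective toric varieties are nonnegative. This follows from the projection formula, because every effective cycle on such a variety is rationally equivalent to a nonnegative combination of orbit closures [18].

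**Lemma 3.4.** *For every lattice generalized permutohedron $P$ and every partition $\lambda$, the class $\varphi_P(s_\lambda)$ is nonnegative.*

*Proof.* First let $P=\mathscr P(\mathsf M)$. An orbit closure $V$ corresponds to a chain $\varnothing=S_0\subsetneq\cdots\subsetneq S_k=[n]$, and is the product of the permutohedral varieties of the sets $S_i\setminus S_{i-1}$. Its fixed points are the permutations that list these sets in order.

For such a permutation, the greedy basis of $\mathsf M$ is the union of the greedy bases of the minors $\mathsf M_i=(\mathsf M|S_i)/S_{i-1}$. Hence $H_P$ restricts to $\prod_iH_{\mathscr P(\mathsf M_i)}$ on $V$, and
$$\int_V\varphi_P(s_\lambda)=\sum_{\mu^1,\dots,\mu^k}c^\lambda_{\mu^1,\dots,\mu^k}\prod_{i=1}^k\int\varphi_{\mathscr P(\mathsf M_i)}(s_{\mu^i}).$$
Here the $c^\lambda_{\mu^1,\dots,\mu^k}$ are Littlewood–Richardson coefficients. The sum is nonnegative by Theorem 2.2.

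Now let $P$ be arbitrary. After a lattice translation we may assume $P\subseteq\mathbb R^n_{\ge0}$, so that $f$ is the rank function of an integer polymatroid. By Helgason's construction [21], there are a matroid $\mathsf M$ on a set $[N]$ and a map $\pi:[N]\to[n]$ such that
$$f(S)=\operatorname{rk}_{\mathsf M}(\pi^{-1}S)\qquad\text{for all }S\subseteq[n].$$
Adding loops, we may take $\pi$ surjective.

The linear map $z\mapsto z\circ\pi$ sends the chamber of $w$ into the chamber of any $\widetilde w\in\mathfrak S_N$ that lists the fibers of $\pi$ in the order $w$. It therefore induces a toric morphism $\iota:X_n\to X_N$. The greedy basis $B_{\widetilde w}$ has exactly $v_i^w(P)$ elements in $\pi^{-1}(i)$, so $\iota^*H_{\mathscr P(\mathsf M)}=H_P$. Thus $\varphi_P(s_\lambda)$ is the pullback of a nonnegative class. ∎

In particular, $\sigma=c_1(\Delta)$ and $\tau=c_1(\nabla)$ are nonnegative.

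### 3.3. From Schur positivity to $\gamma$-positivity

*Proof of Theorem 1.2.* For $k\in\mathbb Z$, let $\Gamma_k\subseteq A[x]$ be the set of finite sums of elements
$$x^j(1+x)^i\,\xi,\qquad i,j\ge0,\quad \xi\text{ nonnegative of degree }2j+i+k.$$
Products of nonnegative classes are nonnegative, so $\Gamma_k\Gamma_l\subseteq\Gamma_{k+l}$. The degree map only sees classes of degree $d$. It therefore sends $\Gamma_k$ to nonnegative integer combinations of the polynomials $x^j(1+x)^{d-k-2j}$.

We have $1+x\in\Gamma_{-1}$, $x\in\Gamma_{-2}$, and $\sigma,\tau\in\Gamma_1$. Theorem 2.3 and Lemma 3.4 give $R_P\in\Gamma_1$. Consequently, each of the three terms of $D_P$ lies in $\Gamma_0$. Since $D_P$ has no component of degree zero in $A$,
$$\frac1{1-D_P}=\sum_{\ell=0}^dD_P^{\,\ell}\in\Gamma_0,\qquad \frac{R_P}{1-D_P}\in\Gamma_1 .$$
Now (1.1) follows from (3.4).

For the last assertion, write (1.1) as $\sum p_ix^i+x\sum q_ix^i$. The sequences $(p_i)$ and $(q_i)$ are nonnegative, symmetric, and unimodal, with centers $d/2$ and $(d-1)/2$. With $q_{-1}=0$, we have
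$$h_i^*=p_i+q_{i-1},\qquad h_{d-i}^*=p_i+q_i .$$
So $h_i^*\le h_{d-i}^*$ when $2i\le d-1$, and $h_{d-i}^*\le h_{i+1}^*$ when $2i+2\le d$. ∎

**Example 3.5.** Let $P=\mathscr P(\mathsf U_{2,4})$, so that $Q$ is a translate of the three-dimensional permutohedron. Write $c_m=c_m(P)$. The relevant degrees are:

| class | $\sigma^3$ | $\sigma^2\tau$ | $\sigma^2c_1$ | $\sigma\tau c_1$ | $\sigma c_1^2$ | $\tau c_1^2$ | $\sigma c_2$ | $\tau c_2$ | $c_1c_2$ | $c_3$ |
|---|---|---|---|---|---|---|---|---|---|---|
| degree | 1 | 3 | 2 | 6 | 4 | 4 | 3 | 1 | 2 | 0 |

Here $R_P=c_1+(1+x)c_2+(1+x)^2c_3+x(c_1c_2-c_3)$. Formula (3.4) gives
$$h_Q^*(x)=\big[(1+x)^3+26x(1+x)\big]+x\big[5(1+x)^2+16x\big]=1+34x+55x^2+6x^3.$$
This agrees with $\operatorname{ehr}_Q(t)=16t^3+15t^2+6t+1$.

## 4. Refinements and special cases

### 4.1. Coefficient-wise inequalities

Write $a_j(P)$ and $b_j(P)$ for the coefficients in (1.1).

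**Theorem 4.1.** *For lattice generalized permutohedra $P,P'\subseteq\mathbb R^n$,*
$$a_j(P+P')\ge a_j(P)\ge\frac{d!}{j!\,j!\,(d-2j)!},\qquad b_j(P+P')\ge b_j(P).$$

*Proof.* Since $H_{P+P'}=H_PH_{P'}$,
$$\varphi_{P+P'}(s_\lambda)-\varphi_P(s_\lambda)=\sum_{\mu}\sum_{\nu\ne\varnothing}c^\lambda_{\mu\nu}\,\varphi_P(s_\mu)\,\varphi_{P'}(s_\nu),$$
which is nonnegative. Hence $R_{P+P'}-R_P\in\Gamma_1$ and $D_{P+P'}-D_P\in\Gamma_0$. Expanding the geometric series in (3.4) proves both monotonicity statements.

For the lower bound, compare $P$ with a point. For a point, $R_P=0$, and (3.4) gives $a_j=\binom{d-j}{j}\int\sigma^{d-j}\tau^j$. The last factor is the normalized mixed volume of $d-j$ copies of $\Delta$ and $j$ copies of $\nabla$, which equals $\binom dj$. ∎

### 4.2. Recognizing the summand

The hypothesis of Theorem 1.2 involves only $2\binom n2$ of the submodular inequalities.

**Proposition 4.2.** *Let $n\ge3$, and let $Q$ be the lattice generalized permutohedron of a submodular function $f$. Then $Q=P+\Delta+\nabla$ for some lattice generalized permutohedron $P$ if and only if, for all $i\ne j$,*
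$$f(\{i\})+f(\{j\})>f(\{i,j\}),\qquad f([n]\setminus i)+f([n]\setminus j)>f([n])+f([n]\setminus\{i,j\}).$$

*Proof.* The submodular function $g$ of $\Delta+\nabla$ equals $1$ on nonempty proper subsets and $0$ otherwise. For distinct $i,j\notin S$, the quantity
$$g(S\cup i)+g(S\cup j)-g(S)-g(S\cup\{i,j\})$$
equals $1$ if $S=\varnothing$ or $S\cup\{i,j\}=[n]$, and equals $0$ otherwise. Since $f$ is integer-valued, the stated inequalities hold exactly when $f-g$ is submodular. ∎

**Corollary 4.3.** *For $n\ge3$, the following polytopes have bi-$\gamma$-positive $h^*$-polynomials.*

1. *The polytope of any flag matroid whose first constituent is $\mathsf U_{1,n}$ and whose last is $\mathsf U_{n-1,n}$.*
2. *The permutohedron $\operatorname{conv}(\mathfrak S_n\lambda)$, for any weakly decreasing $\lambda\in\mathbb Z^n$ with $\lambda_1>\lambda_2$ and $\lambda_{n-1}>\lambda_n$.*

*Proof.* The first polytope is the Minkowski sum of the base polytopes of the constituents. The second is a translate of $\sum_k(\lambda_k-\lambda_{k+1})\mathscr P(\mathsf U_{k,n})$. In both cases, $\Delta$ and a translate of $\nabla$ occur among the summands. ∎

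**Remark 4.4.** Every lattice generalized permutohedron $P$ is, up to translation, a face of a polytope covered by Theorem 1.2. Embed $P$ in $\mathbb R^{n+2}$ by appending two zero coordinates, add the root polytope, and maximize $p_{n+1}-p_{n+2}$.

Some matroid toric ideals have no quadratic Gröbner basis [11], so their base polytopes have no regular unimodular flag triangulation. Such triangulations restrict to faces. Hence Theorem 1.2 covers polytopes that have none.

### 4.3. A single simplex

One simplex already suffices to remove all signs from (3.1).

**Proposition 4.5.** *For every lattice generalized permutohedron $P$,*
$$h^*_{P+\nabla}(x)=\int\frac{1+xR_P}{(1-\sigma)(1-x\tau R_P)}.$$

*Proof.* Argue as in Proposition 3.3, using
$$(1+xR_P)(1+x\tau)-x(1+R_P)(1+\tau)=(1-x)(1-x\tau R_P).\qquad∎$$

Applying this to $-P$ gives a formula for $P+\Delta$. The term containing $\sigma^i$ is bi-$\gamma$-positive with $d-i$ in place of $d$. Since the centers of these terms vary with $i$, the formula does not by itself imply unimodality.

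### 4.4. A remark towards generalizations

Theorem 3.2 separates two obstacles to Conjecture 1.1. The factor $(1+x\tau)^{-1}$ introduces cancellation, and the factor $(1-\sigma)^{-1}$ moves the center of symmetry. The summand $\nabla$ removes the first, and the summand $\Delta$ then removes the second.

An intermediate step would be to replace the summand condition by containment. A $d$-dimensional lattice generalized permutohedron contains a lattice translate of $\Delta+\nabla$ exactly when it has an interior lattice point. This suggests the following question, in the spirit of Schepers and Van Langenhoven [24]; see also [13].

**Question 4.6.** Is the $h^*$-polynomial of every lattice generalized permutohedron with an interior lattice point bi-$\gamma$-positive?
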